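\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ne@}{}
\newcommand{\eb}{\bar e}
\newcommand{\eps}{\varepsilon}

\title{Extremal graphs of powers of paths: the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan determined the Tur\'an number and the extremal graphs of $P_k^p$, the $p$-th power of the path on $k$ vertices, when the order $n$ is sufficiently large in terms of $k$. We prove that, for fixed $p$ and all large $k$, his formula holds for every $n\ge ps$, where $s\le 2k/(p+1)$ is the order of the path in the decomposition family of $P_k^p$. We also characterize the extremal graphs for $n>ps$. The threshold is best possible: the formula fails at $n=ps-1$ whenever $k\equiv p-1\pmod{p+1}$.
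\end{abstract}

\section{Introduction}

For a graph $H$, the Tur\'an number $\ex(n,H)$ is the largest number of edges in an $H$-free graph on $n$ vertices. The $H$-free graphs attaining it are called extremal. For fixed $H$, the Erd\H{o}s--Stone--Simonovits theorem gives $\ex(n,H)$ up to $o(n^2)$. Much less is known when the order of $H$ is comparable to $n$.

Let $P_k$ be the path on $k$ vertices. Its $p$-th power $P_k^p$ joins every two vertices at distance at most $p$. Xiao, Katona, Xiao and Zamora \cite{XKXZ} found $\ex(n,P_5^2)$ and $\ex(n,P_6^2)$ and conjectured an upper bound for $\ex(n,P_k^2)$. Yuan \cite{Yuan} proved it for large $n$, and treated all powers. For $p\ge2$ and $k\ge p+1$ put
$$s=2\left\lfloor\frac{k}{p+1}\right\rfloor+\begin{cases}1&\text{if }k\equiv p\pmod{p+1},\\0&\text{otherwise.}\end{cases}$$
Call a graph \emph{ideal} if it is the join of a $P_s$-free graph and a complete $(p-1)$-partite graph. Writing $T(n,p)$ for the Tur\'an graph, the largest size of an ideal graph on $n$ vertices is
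$$f(n)=\max\{\ex(n_0,P_s)+n_0n_1+e(T(n_1,p-1)):\ n_0+n_1=n\}.$$

\begin{theorem}[Yuan \cite{Yuan}]\label{yuan}
If $n$ is sufficiently large in terms of $p$ and $k$, then $\ex(n,P_k^p)=f(n)$ and every extremal graph is ideal.\footnote{The term $n_0t(n_1,p)$ printed in \cite{Yuan} should be read as $n_0n_1+e(T(n_1,p-1))$.}
\end{theorem}

The proof uses a general theorem of Simonovits and gives no explicit bound on $n$. Yuan asked what happens for the other values of $n$. We find the optimal range of the formula.

\begin{theorem}\label{main}
For every $p\ge2$ there is $k_0$ such that the following holds for all $k\ge k_0$.

(a) If $n\ge ps$, then $\ex(n,P_k^p)=f(n)$. If $n>ps$, then the extremal graphs are exactly the ideal graphs with $f(n)$ edges.

(b) If $k\equiv p-1\pmod{p+1}$ and $n=ps-1$, then $\ex(n,P_k^p)>f(n)$.
\end{theorem}

Note that $ps\le 2pk/(p+1)<2k$. Using Theorem~\ref{yuan} for $k<k_0$, we obtain a number $n_p$, independent of $k$, such that the formula holds whenever $n\ge\max\{ps,n_p\}$. For squares, the conjecture of \cite{XKXZ} therefore holds for all large $n\ge 4k/3$.

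Powers of paths of linear length were studied under minimum degree conditions by Allen, B\"ottcher and Hladk\'y \cite{ABH} for $p=2$, and by Hng \cite{Hng} in general. We follow them in passing to connected clique tilings of a reduced graph. The edge problem for tilings, without connectivity, was solved for triangles in \cite{ABHP} and asymptotically for $K_4$ in \cite{HHLZ}. Our main new tool is Lemma~\ref{removal}, which uses a tiling with balanced loads to find a part of the graph meeting many non-edges. When $k=o(n)$ we use instead the permutation count from the proofs of the Erd\H{o}s--S\'os and Kalai conjectures, due to GPT-6 Astra (see Mubayi and Verstra\"ete \cite{MV}).

\section{Preliminary}

\subsection{Notation}

Throughout, $p\ge2$ is fixed and
$$r=p+1,\qquad a=s-1,\qquad t=a/2,$$
so that $k=rt+O(1)$. The join is denoted by $\otimes$. A vertex \emph{misses} every vertex to which it is not adjacent, including itself. We write $\eb(G)$ and $\eb(X,Y)$ for the numbers of non-edges in $G$ and between $X$ and $Y$.

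We work with sequences of graphs in which $n\to\infty$, and pass to subsequences without comment. Thus a nonnegative quantity is either $o(n)$ or $\Omega(n)$. Error terms are uniform over the vertices concerned. Two sets are \emph{almost complete} to each other if $\eb(X,Y)=o(n^2)$.

For a graph $R$, let $B$ be the matrix with $B_{uv}=1$ if $u$ misses $v$, and $B_{uv}=0$ otherwise. For a weighting $x\ge0$ of $V(R)$, put $|x|=\sum_ux_u$ and $E(x)=\frac12x^TBx$. A \emph{tight component} of $R$ is a class of $r$-cliques under the equivalence relation generated by sharing $p$ vertices. A \emph{tiling} gives weights $y_Q\ge0$ to the cliques of one tight component so that $y_u:=\sum_{Q\ni u}y_Q\le x_u$ for all $u$. Let $\nu(x)$ be the largest total weight of a tiling.

\subsection{Extremal and stability results for paths}

Let $\varphi(m)=m'(a-m')/2$, where $m'\in[0,a)$ is the residue of $m$ modulo $a$.

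\begin{theorem}[Erd\H{o}s and Gallai \cite{EG}, Faudree and Schelp \cite{FS}, Kopylov \cite{Kop}]\label{paths}
We have $\ex(m,P_s)=(a-1)m/2-\varphi(m)$, attained by $\lfloor m/a\rfloor K_a\cup K_{m'}$. A $P_s$-free graph with $(a-1)m/2$ edges is a disjoint union of copies of $K_a$.
\end{theorem}

A tight path in an $r$-graph is a sequence of distinct vertices in which any $r$ consecutive ones form an edge. The next lemma is a local form of Kalai's bound for tight paths, proved by the counting method of \cite{MV}.

\begin{lemma}\label{tight}
Let $\mathcal H$ be an $r$-graph. For an ordered $p$-tuple $K$, let $\ell(K)$ be the largest number of edges of a tight path ending with $K$. Then $\sum_K\ell(K)\ge r!\,e(\mathcal H)$.
\end{lemma}
\begin{proof}
For an ordering $\pi=(v_1,\dots,v_n)$ of the vertices, let $h(\pi,i)$ be the largest number of edges of a tight path in $\{v_1,\dots,v_i\}$ ending with $(v_1,\dots,v_p)$. Call $(\pi,i)$ marked if $i>p$ and $\{v_1,\dots,v_p,v_i\}\in\mathcal H$. There are $r!\,e(\mathcal H)(n-p)!$ marked pairs. Putting $v_2,\dots,v_p,v_i$ first and $v_1$ in position $i$ is a bijection $(\pi,i)\mapsto(\pi',i)$ of the marked pairs, and $h(\pi',i)\ge h(\pi,i-1)+1$. So their number is at most
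$$\sum_{(\pi,i)\text{ marked}}\big(h(\pi,i)-h(\pi,i-1)\big)\le\sum_\pi h(\pi,n)=(n-p)!\sum_K\ell(K).$$
\end{proof}

The following standard reduction (compare \cite{ABH,Hng}) also holds for $p=1$.

\begin{lemma}\label{reduced}
Let $G$ be $P_k^p$-free with at most $n$ vertices, each missing at most $\Delta$ vertices. There is a graph $R$ whose vertices are disjoint clusters of size $x_u=o(n)$, covering all but $o(n)$ vertices of $G$, with the following properties. All but $o(n^2)$ edges of $G$ join clusters adjacent in $R$, $(Bx)_u\le\Delta+o(n)$ for all $u$, and $\nu(x)\le k/r+o(n)$.
\end{lemma}
\begin{proof}
Take the reduced graph given by the degree form of the regularity lemma \cite{KS}, with regularity $\eps$ and density $d$, where $\eps\ll d$ tend to zero slowly. Only the last property needs proof. Suppose a tiling $y$ has weight at least $k/r+2dn$. Form a sequence of clusters that runs $\lfloor(1-d)y_Q\rfloor$ times around each $Q$ in turn, and passes between these cliques by a bounded number of exchanges of one cluster. It has at least $k$ terms, any $r$ consecutive terms form a clique, and it uses each cluster $u$ at most $(1-d/2)x_u$ times.

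Embed the terms in order. Just before term $i-p$ is embedded, the unused vertices of the $i$-th cluster become the candidates for term $i$. Always choose a candidate adjacent to a $d/2$ fraction of each of the next $p$ candidate sets, and restrict these sets to its neighbours. Candidate sets have size at least $(d/2)^{r}x_u$, so regularity permits this. We obtain $P_k^p$, a contradiction.
\end{proof}

\begin{lemma}\label{pathstab}
Let $t=\Omega(n)$, and let $H$ be $P_s$-free with $m\le n$ vertices and $\ex(m,P_s)-o(n^2)$ edges. Up to $o(n)$ vertices and $o(n^2)$ pairs, $H$ is a disjoint union of copies of $K_a$ and at most one further graph. That graph is a smaller clique, or is $K_{\lfloor t\rfloor}\otimes\overline{K}_\ell$ with $\ell$ a positive multiple of $a$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{reduced} with $p=1$, and consider a component of $R$ of weight $N$. By duality and the half-integrality of fractional vertex covers, it has a cover with value $1$ on weight $w$ and value $1/2$ on weight $z$, where $w+z/2\le t+o(n)$. Up to $o(nN)$, it therefore carries at most $\min\{N^2/2,\ wN-w^2/2+2(t-w)^2\}$ edges of $H$. Define its deficit as $tN$ minus its number of edges.

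If $N\le2t$, the deficit is at least $\varphi(N)$, with equality only for a clique. If $N>2t$, strict convexity in $w\in[0,t]$ shows that it is at least $\min\{t(N-2t),t^2/2\}\ge\varphi(N)$. Here equality requires $w=t$ and $N\equiv t\pmod{2t}$, with all permitted edges present. These statements are stable under errors $o(n^2)$.

The deficits sum to $\varphi(m)+o(n^2)$. The function $\varphi$ is subadditive, strictly unless one argument is a multiple of $2t$. Components of weight $N=o(n)$ have deficit $(t-o(n))N$, so together they have weight $o(n)$. Every other component has deficit $\varphi(N)+o(n^2)$, and all but at most one have $\varphi(N)=o(n^2)$. The lemma follows.
\end{proof}

\subsection{The constructions}

Delete $p-1$ independent sets from $P_k^p$. Among any $r$ consecutive vertices at least two remain, and among any $p$ at least one. So at least $s$ vertices remain, and in their natural order they form a path. Hence ideal graphs are $P_k^p$-free.

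Let $\mathcal M$ be the multiset consisting of $p-1$ copies of each of $0,1,2,\dots$ and $a$ further copies of each of $0,a,2a,\dots$. Adding vertices one at a time and using Theorem~\ref{paths}, we see that $\binom n2-f(n)$ is the sum of the $n$ smallest elements of $\mathcal M$. For an integer $\mu\ge0$ define
$$g(\mu)=(p-1)\binom{\mu+1}2+a\sum_{i\ge0}(\mu-ia)_+,\qquad \sigma_\mu(G)=\mu|V(G)|-\eb(G)-g(\mu).$$
Then $\sigma_\mu(G)\le0$ for every ideal $G$.

Now let $\mu$ be the $(n+1)$-st smallest element of $\mathcal M$, and put $\rho=n-p\mu$. Then $\sigma_\mu(G)=e(G)-f(n)$ for every graph $G$ on $n$ vertices. If $n\ge ps$, then $\mu\ge a$. Counting the elements below $\mu$ and up to $\mu$ gives
\begin{equation}\label{pin}
0\le\rho\le a+p,\qquad \mu+\rho\ge a\lceil\mu/a\rceil,\qquad \mu+\rho=a\lceil\mu/a\rceil+O(1)\ \text{ unless }a\mid\mu.
\end{equation}

\begin{proposition}\label{sharp}
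If $k=mr+p-1$ with $m\ge1$, then $\ex(ps-1,P_k^p)>f(ps-1)$.
\end{proposition}
\begin{proof}
Here $s=2m$. By the description of $\mathcal M$, the graph $K_a\otimes T((p-1)s,p-1)$ has $ps-1$ vertices and $f(ps-1)$ edges. Add an edge $yy'$ inside a class, and suppose that $v_1\dots v_k$ is a copy of $P_k^p$.

Let $Z$ be the set of positions occupied by $V(K_a)\cup\{y\}$. Then $|Z|\le2m$, and any $r$ consecutive positions contain two members of $Z$. For each $0\le i\le m$, the positions outside $\{ir+1,\dots,ir+p-1\}$ split into $m$ intervals of length $r$. Hence $Z=\{ir-1,ir:1\le i\le m\}$. In particular $y$ is on the copy, and it is adjacent to two disjoint $(p-1)$-cliques outside $Z$. Each has a vertex in the class of $y$, but $y$ has only one neighbour there.
\end{proof}

\subsection{Embedding powers of paths}

Disjoint sets $U_1,\dots,U_{p-1}$ form a \emph{frame} if each has $\Omega(n)$ and at least $2t-o(n)$ vertices, and any two are almost complete. A vertex is \emph{good} if it misses at most $|U_l|/100$ vertices of each $U_l$ not containing it. It is \emph{typical} if it misses only $o(n)$ of them.

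A \emph{template} is a sequence of distinct vertices and of blanks with labels in $\{1,\dots,p-1\}$. Two entries are \emph{close} if they are at distance at most $p$. We require that close vertices be adjacent and that close blanks have different labels.

\begin{lemma}\label{template}
Let a template have at least $k$ entries, and contain $o(n)$ vertices of the frame. Suppose that for each blank, with label $l$ say, the vertices close to it have $\Omega(n)$ common neighbours in $U_l$, and at least $3|U_l|/4$ for all but $o(n)$ blanks. Then $G$ contains $P_k^p$.
\end{lemma}
\begin{proof}
Keep the first $k$ entries, so that each label occurs at most $t+O(1)$ times. Fill the blanks greedily with distinct typical vertices of the corresponding sets, beginning with the $o(n)$ exceptional blanks. At most $2p$ filled blanks are close to the current one, and each excludes $o(n)$ choices.
\end{proof}

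A path $z_1\dots z_m$ outside the frame is \emph{liftable} if all but $o(n)$ of its vertices are good, and each of the others has $\Omega(n)$ neighbours in every $U_l$ and only typical vertices within distance three on the path. Writing $\Box$ for the blanks $1,\dots,p-1$ in this order, it gives the template
$$\Box\ z_1z_2\ \Box\ z_3z_4\ \Box\cdots$$
with $\lambda(m)=r\lfloor m/2\rfloor+p-1+(m\bmod2)$ entries. Note that
\begin{equation}\label{lengths}
\lambda(s)\ge k,\qquad\lambda(a)+p\ge k,\qquad\lambda(a-1)+r\ge k.
\end{equation}
So in a $P_k^p$-free graph every liftable path has at most $a$ vertices. In particular, the good vertices outside the frame span a $P_s$-free graph.

We use three modifications of this template, related to the embeddings in \cite{Yuan}. They are performed far from each other and from the exceptional vertices of the path. The new vertices must be good, and adjacent to the vertices $z_i$ close to them.
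\begin{itemize}
\item[(O1)] Replace a blank with label $l$ by an edge $yy'$ of $G[U_l]$. This adds one entry. The vertices $z_{2i},z_{2i+1}$ on the two sides are no longer close, so (O1) can also join two paths.
\item[(O2)] If $y'yy''$ is a path in $G[U_l]$, use $y$ as one of the $z_i$, and replace the blanks with label $l$ close to it by $y'$ and $y''$.
\item[(O3)] Suppose (O1) is applied to the first blank (relabel so that $l=1$), and $u$ is a further good vertex outside the frame adjacent to $y$ and $y'$. Put the blanks $2,\dots,p-1$ and then $u$ in front. This adds $p-1$ more entries.
\end{itemize}

\subsection{The weighted problem}

Put
$$g_t(\mu)=(p-1)\mu^2/2+2t\sum_{i\ge0}(\mu-2it)_+.$$
This function is strictly convex in $\mu$, is at least $p\mu^2/2$, and is strictly increasing in $t\le\mu/2$. Also $g(\mu)=g_t(\mu)+O(\mu)$. For a weighting $x$, write $\sigma_\mu(x)=\mu|x|-E(x)-g_1(\mu)$.

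Suppose that $\nu(x)=1$, and ignore vertices of weight zero. Fix a tight component $\mathcal C$ having a tiling of weight $1$. Among these tilings choose $y$ to minimize $\sum_uy_u^2/x_u$, and regard $y$ as the distribution of a random clique $Q$. The \emph{load} of $u$ is $\ell_u=y_u/x_u$, and $u$ is \emph{saturated} if $\ell_u=1$. Put
$$\beta_u=\min\{2,1/\ell_u\},\qquad\gamma_u=\begin{cases}0&\text{if $u$ is saturated,}\\ \beta_u&\text{otherwise.}\end{cases}$$
List $Q$ as $v_1,\dots,v_r$ by non-increasing load. Define a vector $b^Q$ supported on $Q$ by
$$b^Q_{v_1}=2-\beta_{v_2},\qquad b^Q_{v_i}=\beta_{v_i}\quad(i\ge2).$$
Let $c^Q$ be its restriction to $v_3,\dots,v_r$, and put $b=\mathbb E\,b^Q$ and $c=\mathbb E\,c^Q$. Then $c_u\le b_u\le\beta_uy_u\le x_u$ and $|b|=2+|c|$.

\begin{lemma}\label{removal}
(a) We have $(Bb^Q)_u\ge\gamma_u$ for all $u$ and all $Q$ in the support of $y$.

(b) Let $q\ge0$ be an integer and $0\le\kappa<1$, with $\kappa=0$ if $q=0$. Put $\mu=2q+2-2\kappa$, and suppose that $(Bx)_u\le\mu+\eta$ for all $u$, where $\eta\ge0$. Then $x'=x-b+\kappa c$ satisfies
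$$\sigma_\mu(x)\le\sigma_{2q}(x')+2\kappa\big((p-1)\mu+2q+2-|x|\big)+2p\eta-\Lambda_1-\Lambda_2-\Lambda_3,$$
where the following three terms are nonnegative:
$$\Lambda_1=\sum_u\frac{x_u}2\big((Bb)_u-\gamma_u\big),\qquad\Lambda_2=\sum_{1/2<\ell_u<1}x_u\frac{(2\ell_u-1)^2}{2\ell_u},$$
$$\Lambda_3=(2q-2\kappa)\,\mathbb E\sum_{i\ge3}(2-\beta_{v_i}).$$
\end{lemma}
\begin{proof}
(a) By maximality, every clique of $\mathcal C$ has a saturated vertex, so $\ell_{v_1}=1$. If $u$ is adjacent to all of $Q-v_i$, then $\ell_u\ge\ell_{v_i}$. Otherwise, moving a little weight from $Q$ to $Q-v_i+u$ would decrease $\sum y_u^2/x_u$. So an unsaturated $u$ either misses a single $v_i$, with $i\ge2$ and $\beta_{v_i}\ge\beta_u$, or misses at least two vertices of $Q$. Any two vertices of $Q$ have total $b^Q$-weight at least $2$.

(b) Expanding, and using $c^TBc\le c^TBb$, we get
$$E(x)-E(x')\ge\sum_u\Big(x_u-\frac{b_u}2+\kappa\Big(1-\frac\kappa2\Big)c_u\Big)(Bb)_u-\kappa(\mu+\eta)|c|.$$
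Each coefficient is at least $x_u/2$, so replacing $(Bb)_u$ by $\gamma_u$ leaves a surplus of at least $\Lambda_1$. For unsaturated $u$,
$$(x_u-b_u/2)\gamma_u\ge x_u(\beta_u-\beta_u^2\ell_u/2).$$
The right side equals $2(x_u-y_u)$ if $\ell_u\le1/2$, and otherwise exceeds it by the term of $u$ in $\Lambda_2$. Since $\sum_u(x_u-y_u)=|x|-r$ and $|x'|=|x|-2-(1-\kappa)|c|$, we obtain
\begin{align*}
E(x)-E(x')+2q|x'|\ \ge\ &2(|x|-r)+2q(|x|-2)+\Lambda_1+\Lambda_2-2p\eta\\
&+\mathbb E\sum_{i\ge3}\beta_{v_i}\Big(\kappa\Big(1-\frac\kappa2\Big)\gamma_{v_i}-2q-2\kappa(1-\kappa)\Big).
\end{align*}
Each term of the last sum is at least $2\kappa^2-4q+(2q-2\kappa)(2-\beta_{v_i})$. Indeed, equality holds for $(\beta,\gamma)=(1,0)$ and $(2,2)$, and for $\beta=\gamma\in[1,2]$ the derivative of the term in $\beta$ is at most $2\kappa-2q$. Substituting this and
$$g_1(\mu)-g_1(2q)=(1-\kappa)\big((p-1)(\mu+2q)+4(q+1)\big)$$
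gives the stated inequality.
\end{proof}

\begin{proposition}\label{weighted}
If $\nu(x)\le t$ and $\mu\ge2t$, then $\mu|x|-E(x)\le g_t(\mu)$.
\end{proposition}
\begin{proof}
Scale so that $t=1$, and put $\Phi(m)=\max_{\mu\ge2}(\mu m-g_1(\mu))$. The maximizer is unique and equals $\Phi'(m)$. Suppose that $x_0$ is a counterexample. Among all $x$ with $\nu(x)\le1$ and $|x|\le|x_0|$, maximize $D=\Phi(|x|)-E(x)>0$, and then minimize $|x|$. Put $\mu=\Phi'(|x|)=2q+2-2\kappa$ with $0\le\kappa<1$. Since weights may be decreased, $(Bx)_u\le\mu$ on the support of $x$. If $\kappa>0$, then $q\ge1$ and $|x|=g_1'(\mu)=(p-1)\mu+2q+2$.

If $\nu(x)=1$, Lemma~\ref{removal} gives $D\le\sigma_{2q}(x')$. For $q=0$ this is at most $0$. For $q\ge1$ it is at most $\Phi(|x'|)-E(x')<D$, since $0\le x'\le x$ and $|x'|<|x|$. Both are impossible.

So $\nu(x)<1$ for every such optimal $x$. We now symmetrize, as Zykov did. When weight moves between two non-adjacent vertices of the support, $E$ changes linearly, so by optimality it stays constant. Hence we may assume that the support is a clique, and then its weights are equal. If it has at most $p$ vertices, then $E(x)\ge|x|^2/(2p)\ge\Phi(|x|)$. Otherwise $|x|/r\le\nu(x)<1$, and $\Phi(|x|)=2(|x|-r)<0$. Both contradict $D>0$.
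\end{proof}

Lemma~\ref{reduced}, Proposition~\ref{weighted} and the continuity of $g_t(\mu)$ give the following.

\begin{corollary}\label{asym}
If $G$ is $P_k^p$-free with at most $n$ vertices and $a\le\mu=O(n)$, then $\sigma_\mu(G)\le o(n^2)$.
\end{corollary}

\section{Proof of the main theorem}

In this section $t\to\infty$ and $G$ is $P_k^p$-free. Given a frame and a set $A$ disjoint from it, we consider two kinds of \emph{cores}. Both consist of typical vertices of $A$.
\begin{itemize}
\item A \emph{clique core} is a set $X$ of size $\Omega(n)$ in which every vertex misses $o(n)$ vertices of $X$ and has $o(n)$ neighbours in $A\setminus X$. It is \emph{full} if $|X|=2t+o(n)$.
\item An \emph{apex core} is a set $J\cup L$ with $|J|=t-o(t)$, $|L|=\Omega(n)$ and $|L|\ge2t-o(n)$. Every vertex of $J$ misses $o(n)$ vertices of $L$ and has $o(n)$ neighbours in $A\setminus(J\cup L)$. Every vertex of $L$ misses $o(t)$ vertices of $J$ and has $o(n)$ neighbours in $A\setminus J$.
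\end{itemize}
Every vertex of a core starts a path inside it on at least $|X|$, respectively $2|J|-1$, vertices. This follows from Dirac's theorem, respectively by a greedy choice.

The first two lemmas describe $G$ under the following assumption.
\begin{itemize}
\item[$(*)$] $G$ has $n=p\mu+\rho+o(n)$ vertices, where $\mu\ge a$ and $\rho$ satisfy \eqref{pin}. Moreover $\sigma_\mu(G)\ge0$, and every vertex misses at most $\mu+o(n)$ vertices.
\end{itemize}
A partition $A,Y_1,\dots,Y_{p-1}$ of $V(G)$ is \emph{basic} if any two classes are almost complete, $|Y_i|=\mu+o(n)$ and $e(Y_i)=o(n^2)$. Then the $Y_i$ form a frame, and $|A|=\mu+\rho+o(n)$.

\begin{lemma}\label{linear}
Assume $(*)$ and $t=\Omega(n)$. Then there is a basic partition in which all but $o(n)$ vertices of $A$ are covered by disjoint cores. All but at most one of them are full clique cores. If there is an apex core, then $\rho=t+o(n)$. If $\rho=o(n)$, then all cores are full clique cores.
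\end{lemma}
\begin{proof}
Take $R$ and $x$ from Lemma~\ref{reduced}. We have $E(x)\le\eb(G)+o(n^2)$, and equality holds by Proposition~\ref{weighted}. So $G$ differs from the blow-up of $R$ in $o(n^2)$ pairs. Also $\nu(x)=t+o(n)$, because $g_t(\mu)$ is strictly increasing in $t$.

Scale so that $\nu(x)=1$, write $\lim\mu/t=2q+2-2\kappa$, and apply Lemma~\ref{removal} with $\eta=o(1)$. By \eqref{pin}, the term containing $|x|$ is $o(1)$. Since $\sigma_{2q}(x')\le0$, we get $\Lambda_1,\Lambda_2,\Lambda_3=o(1)$. If $q=0$, we also get $E(x')=o(1)$.

Below, ``almost every'' refers to the weights $x$ for vertices and $y$ for cliques. As $y_u\le x_u$, a property of almost every vertex holds for all vertices of almost every clique. Let $j(Q)$ be the number of saturated vertices of $Q$. By $\Lambda_2=o(1)$, the unsaturated vertices of almost every $Q$ have $b^Q$-weight $2-o(1)$. The saturated ones have weight $1$ if $j(Q)\ge2$, and $o(1)$ if $j(Q)=1$. By $\Lambda_1=o(1)$, almost every pair $(u,Q)$ satisfies the following.
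\begin{itemize}
\item If $u$ is saturated, it misses no vertex of $Q$, except possibly $v_1$ when $j(Q)=1$.
\item If $u$ is unsaturated, it misses exactly one unsaturated vertex of $Q$ (and possibly $v_1$ when $j(Q)=1$), or exactly two saturated vertices and nothing else.
\end{itemize}
Apply this in both directions to two independent random cliques $Q,Q'$. The saturated vertices of each are adjacent to the unsaturated vertices of the other. So the missing pairs between their unsaturated vertices form a perfect matching. Hence $j(Q)$ has the same value $j$ for almost every $Q$, and the set $P$ of saturated vertices has weight $j+o(1)$.

Fix a $Q$ for which these statements hold with almost every $u$ and $Q'$. Let $u_1,\dots,u_{r-j}$ be its unsaturated vertices. Let $D_i$ be the set of unsaturated vertices missing $u_i$, and let $D_0$ be the set of the other unsaturated vertices. Up to weight $o(1)$, these sets and $P$ partition $V(R)$.

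The set $Z_i$ of unsaturated vertices adjacent to all of $Q-u_i$ is independent. Indeed, suppose $uu'$ is an edge in it. Remove weight $(j-1)\eps$ from $Q$, and add $\eps$ to each of the $j$ cliques $Q-u_i-v+u+u'$ with $v\in P\cap Q$. For small $\eps$ this is a larger tiling.

Almost every $Q'$ has one vertex $u_i'$ in each $Z_i$. We claim that almost every $u$ misses $u_i'$ exactly when it misses $u_i$. For $j\ge2$, a vertex missing $u_i$ lies in $Z_i$ and so misses $u_i'$; the converse holds by symmetry. For $j=1$, suppose that an unsaturated $u$ misses $u_i$ and $u_l'$ with $l\ne i$. Then $Q-v_1-u_i+u_i'+u$ is a clique of $\mathcal C$ with no saturated vertex, which is impossible.

The vertices $u_i'$ carry total $b$-weight $2+o(1)$, and $b\le x$. Thus $G$ has sets $U_i\subseteq D_i$ of size $2t+o(n)$ that are almost complete to $V(G)\setminus D_i$. Here and below we identify sets of clusters with their unions.

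\smallskip
\emph{The case $j\ge3$ is impossible.} Here $\Lambda_3=o(1)$ forces $q=0$. So $x'=x-b$ has $E(x')=o(1)$ and $|x'|\ge2p-(2r-j)-o(1)\ge1-o(1)$. It has weight $o(1)$ on $P$, and also on each independent set $Z_i$. Hence $D_0$ has weight at least $1-o(1)$.

Choose a random $u\in D_0$ and independent random cliques $Q_1,\dots,Q_{j-1}$. With probability $1-o(1)$, the saturated vertices of $Q,Q_1,\dots,Q_{j-1}$ and the vertices $u_i$ form a clique, and $u$ is adjacent to all $u_i$ and to a saturated vertex $w_m$ of each $Q_m$. Remove weight $\eps$ from each $Q_m$. Add $\eps$ to the clique formed by $u$, the $w_m$ and the $u_i$. Spread weight $\eps(j-1)^2/j$ evenly over the cliques formed by the $u_i$ and $j$ of the other $(j-1)^2\ge j$ saturated vertices of the $Q_m$. All these cliques lie in $\mathcal C$, and the tiling has grown by $\eps/j$, a contradiction.

\smallskip
\emph{The case $j=2$.} Each $D_i$ agrees with $Z_i$ up to $o(n)$ vertices. Put $Y_i=D_i$ and let $A$ be the rest.

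\smallskip
\emph{The case $j=1$.} For each $i$, the sets $U_l$ with $l\ne i$ form a frame. So $P\cup D_i$ spans a $P_s$-free graph after $o(n)$ vertices are discarded. Let $N_i$ be the set of vertices of $D_i$ with fewer than $\zeta n$ neighbours in $P$, where $\zeta\to0$ slowly. Only $o(n^2)$ edges of $G[D_i]$ meet $D_i\setminus N_i$. Otherwise a path on $\Omega(n)$ vertices ending in $D_i\setminus N_i$ could be continued alternately through $P$ and $U_i$ to reach $s$ vertices. As $e(N_i)\le t|N_i|+o(n^2)$, we get
$$e(D_i)+e(P,D_i)\le t|D_i|+o(n^2).$$
Compare $G$ with the ideal graph obtained by joining $K_{\lfloor t\rfloor-1}$ to the complete $p$-partite graph on the $D_i$. Since $\sigma_\mu(G)\ge0$, the sets $D_i$ are almost complete to each other and $e(N_i)=t|N_i|+o(n^2)$.

Suppose two sets $N_i,N_l$ have size $\Omega(n)$. Then $N_i$ contains a path on $s-o(n)$ typical vertices and $N_l$ a matching of size $\Omega(n)$, so repeated use of (O1) gives $P_k^p$. Hence we may assume that $|N_i|=o(n)$ for $i\ge2$. Let the $Y_i$ be $D_2,\dots,D_p$ and let $A$ be the rest.

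\smallskip
In both cases $e(Y_i)=o(n^2)$, and $G[A]$ is $P_s$-free after $o(n)$ vertices are discarded. Compare $G$ with an ideal graph on this partition. As $\sigma_\mu(G)\ge0$, the partition is basic and $e(A)=\ex(|A|,P_s)+o(n^2)$. Lemma~\ref{pathstab} now gives the cores. The statements about $\rho$ follow from \eqref{pin} and $|A|=\mu+\rho+o(n)$.
\end{proof}

\begin{lemma}\label{sublinear}
Assume $(*)$ and $t=o(n)$. Then there is a basic partition with $e(A)=o(n^2)$ for which one of the following holds.

(a) Every vertex has $o(n)$ neighbours in its own class.

(b) Some vertex has $\Omega(n)$ neighbours in every class. For every such vertex $w$ there is an apex core $J\cup L$ such that $L$ contains all but $o(n)$ of the neighbours of $w$ in $A$. Moreover, every vertex with $\Omega(n)$ neighbours in $L$ and in each $Y_i$ has only $o(n)$ neighbours in $A\setminus L$.
\end{lemma}
\begin{proof}
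Put $m=n/p=\mu+o(n)$. By Theorem~\ref{paths},
\begin{equation}\label{excess}
e(G)\ge f(n)\ge\frac{p-1}{2p}n^2+(1-o(1))tm.
\end{equation}
By Lemma~\ref{tight}, $G$ has $o(n^r)$ copies of $K_r$. By the removal lemma and the Erd\H{o}s--Simonovits stability theorem (see \cite{KS,Sim}), such a graph with $e(T(n,p))-o(n^2)$ or more edges differs from $T(n,p)$ in $\eta n^2$ pairs, where $\eta\to0$. Let $\xi\to0$ so slowly that $\eta$ and $t/n$ are $o(\xi^{2p})$.

Let $T_0$ be the set of vertices with at least $\xi n$ neighbours in every class. Put each other vertex into a class where it has fewer, and call the resulting classes $T_1,\dots,T_p$. Only $O(\sqrt\eta\,n)$ vertices are moved or lie in $T_0$. For $i\ge1$, a vertex of $T_i$ has $o(n)$ neighbours in $T_i$, and so misses only $o(n)$ other vertices. If no vertex has $\Omega(n)$ neighbours in every class, we distribute $T_0$ and get (a). Assume otherwise.

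For $w\in T_0$, let $\alpha_i(w)$ be the proportion of $T_i$ adjacent to $w$. A \emph{transversal} is a $p$-clique meeting each of $T_1,\dots,T_p$. Let $\mathcal H$ consist of the $r$-cliques containing a transversal. Then $e(\mathcal H)\ge(1-o(1))Zm^p$, where
$$Z=\frac1m\sum_{i\ge1}e(T_i)+\sum_{w\in T_0}\prod_i\alpha_i(w).$$
Apart from the transversals, only $o(n^p)$ sets of size $p$ lie in edges of $\mathcal H$. So Lemma~\ref{tight} gives $e(\mathcal H)\le(t+o(t))m^p$. In particular $|T_0|=O(t/\xi^p)$ and $|T_0|^2=o(tn)$. Now \eqref{excess} yields
$$\frac1m\sum_{i\ge1}e(T_i)+\sum_{w\in T_0}\Big(\sum_i\alpha_i(w)-p+1\Big)\ge t-o(t).$$
For $i\ne l$ we have $\prod_h\alpha_h\ge\sum_h\alpha_h-p+1+(1-\alpha_i)(1-\alpha_l)$. Hence $e(\mathcal H)=(t+o(t))m^p$ and
\begin{equation}\label{defic}
\sum_{w\in T_0}\max_{i\ne l}\,(1-\alpha_i(w))(1-\alpha_l(w))=o(t).
\end{equation}

Let $w$ have $\Omega(n)$ neighbours in every class. We show that there is a set $J(w)\subseteq T_0$ of $t-o(t)$ vertices, each missing only $o(n)$ vertices of $N(w)$.

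Lemma~\ref{tight} is asymptotically tight for $\mathcal H-w$, so almost every ordered transversal ends a tight path on $k-o(k)$ vertices avoiding $w$. Choose such a path $P$ ending with a transversal in $N(w)$, ordered by classes. Every edge of $\mathcal H$ has at most one vertex in $T_0$, so $P$ has at most $t+O(1)$ vertices in $T_0$. Let $\mathcal K$ be the family of transversals $K\subseteq N(w)$ for which $PwK$, with $K$ ordered by classes, is a $p$-th power of a path. It contains almost all transversals in $N(w)$, so $|\mathcal K|=\Omega(n^p)$.

Applying Lemma~\ref{tight} to the edges containing no member of $\mathcal K$ shows that at least $(t-o(t))|\mathcal K|$ edges do contain one. Only $o(tn^p)$ of these avoid $V(P)\cup\{w\}$. Otherwise, by repeatedly deleting the edges through $p$-sets of small degree, we find a nonempty subfamily of them in which every $p$-set has degree $0$ or $\Omega(k)$. In it we can greedily extend some $PwK$ by $\Omega(k)$ vertices, which is impossible.

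Each vertex of $P$ outside $T_0$ is adjacent to all of $K$ for only $o(n^p)$ transversals $K$. Therefore the at most $t+O(1)$ vertices of $P\cap T_0$ account for $(t-o(t))|\mathcal K|$ edges. This gives $J(w)$.

Suppose that $c$ vertices each miss only $o(n)$ vertices of $p$ given subsets of size $\Omega(n)$, one in each class. Then they lie on a path with $2c+1$ vertices that is liftable for the frame formed by $p-1$ of these subsets. So $c\le t$. Consequently
\begin{equation}\label{sameJ}
|J(w)\cap J(w')|=t-o(t)\quad\text{if $|N(w)\cap N(w')\cap T_i|=\Omega(n)$ for all $i\ge1$.}
\end{equation}

Let $w^*$ be a vertex of largest degree in $J(w)$, and put $J=J(w)\cap J(w^*)$. By \eqref{sameJ}, $|J|=t-o(t)$. By the choice of $w^*$, every vertex of $J$ has the same neighbourhood as $w^*$ up to $o(n)$ vertices. By \eqref{defic}, $N(w^*)$ contains all but $o(n)$ vertices of $p-1$ of the classes. If $w'$ has $\Omega(n)$ neighbours in each $N(w^*)\cap T_i$, then $J(w')$ meets $J$ by \eqref{sameJ}, so $|N(w')\setminus N(w^*)|=o(n)$.

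In particular, two vertices of the form $w^*$ cannot miss $\Omega(n)$ vertices of different classes. So we may assume that all of them are adjacent to almost all of $T_2\cup\dots\cup T_p$. Put $A=T_0\cup T_1$, and let $L$ be the set of vertices of $N(w^*)\cap T_1$ missing $o(t)$ vertices of $J$. This gives (b).
\end{proof}

The last lemma counts exactly the edges around an apex core.

\begin{lemma}\label{apex}
Let $J\cup L$ be an apex core in $A$, where every vertex of $A$ has $\Omega(n)$ neighbours in each set of the frame. Let $J\subseteq W_0\subseteq W\subseteq A$, where the vertices of $W_0$ are good and every vertex of $W$ has $\Omega(n)$ neighbours in $L$. Let $L\subseteq C\subseteq A\setminus W$, where $C$ consists of good vertices with at most $2\eps n$ neighbours in $L$, and $G[W_0\cup C]$ is connected. Put $d=a-1-2|W|$. Then $0\le d=o(t)$ and
$$e(C)\le7\eps nd+\eb(J,C).$$
If $d=0$, then $e(C)=0$.
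\end{lemma}
\begin{proof}
Take $J$ and $o(t)$ further vertices of $W$, and order them so that the latter are far apart. Insert distinct common neighbours from $L$ between them and at both ends, first those next to vertices outside $J$. The resulting path is liftable. Hence $2|W|+1\le a$, so $0\le d=o(t)$, and the path can contain all of $W$.

We can also start this path at any vertex of $W_0$, and avoid any $o(t)$ given vertices of $L$. So no path on $d+2$ vertices in $C$ ends at a neighbour of $W_0$. By connectivity, $C$ contains no path on $2d+3$ vertices, and no edge if $d=0$.

Let $L^+$ be the set of vertices of $C$ with at least $0.9|J|$ neighbours in $J$, and put $C'=C\setminus L^+$. Then $|L^+\setminus L|=o(n)$. A \emph{gadget} is an edge in $L^+$, or a path $vuv'$ with $u\in C'$ and $v,v'\in L^+$. In the path through $W$, a gadget can take the place of a vertex of $L$ between two suitable vertices of $J$. So a maximal family of disjoint gadgets has at most $d$ members. Their vertices meet at most $3d(2\eps n+o(n)+|C'|)$ edges of $G[C]$.

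Of the other edges, none lies in $L^+$, at most $|C'|$ join $L^+$ to $C'$, and at most $(d+1)|C'|$ lie in $C'$. Finally $(4d+2)|C'|\le0.1|J||C'|\le\eb(J,C)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Part (b) is Proposition~\ref{sharp}. Suppose that (a) fails for a sequence of graphs $G$ with $k\to\infty$. Choose $\mu$ and $\rho$ as in \eqref{pin}, and write $\sigma=\sigma_\mu$. Then either $\sigma(G)>0$, or $\sigma(G)=0$, $n>ps$ and $G$ is not ideal.

Let $\zeta\to0$ slowly, and repeatedly delete vertices with more than $\mu+\zeta n$ non-neighbours. Each deletion increases $\sigma$ by at least $\zeta n$. So by Corollary~\ref{asym} there are at most $\zeta n$ deletions. From now on $G$ and $n$ denote the resulting graph and its order, and $(*)$ holds. We shall prove that
\begin{equation}\label{goal}
G\text{ is ideal,\quad or\quad}\sigma(G)\le\min\{1,ps-n\}.
\end{equation}
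Either alternative shows that no vertex was deleted, and then contradicts the choice of $G$.

Take the partition from Lemma~\ref{linear} or Lemma~\ref{sublinear}, and put $Y=\bigcup_iY_i$. We postpone alternative (a) of Lemma~\ref{sublinear} to Case 3. Otherwise we fix constants $0<\eps\ll\delta\ll1$ and a family of cores as follows.
\begin{itemize}
\item If $t=\Omega(n)$, take the cores of Lemma~\ref{linear}. Choose $\delta n$ much smaller than $t$, than the size of every core, and than $\rho$ if $\rho=\Omega(n)$. The apex core, if there is one, is called \emph{main}.
\item If $t=o(n)$, fix one core $J\cup L$ from Lemma~\ref{sublinear}, call it \emph{main}, and choose $\delta\ll|L|/n$. By that lemma, the sets $L$ of two of its cores either differ in $o(n)$ vertices or meet in $o(n)$ vertices. Extend the main core to a maximal family of such cores with $|L|\ge\delta n/2$ that are disjoint after $o(n)$ vertices are discarded.
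\end{itemize}
Let $h$ be the number of cores. It is at most $2/\delta+1$.

Put a vertex into $Y_i$ if it has fewer than $\eps n$ neighbours there, and into $A$ if there is no such $i$. This moves $o(n)$ vertices. By $(*)$, a vertex of $Y_i$ now has at most $2\eps n$ neighbours in $Y_i$ and misses at most $2\eps n$ other vertices. Every vertex of $A$ has $\Omega(n)$ neighbours in each $Y_i$, and
\begin{equation}\label{inner}
|N(v)\cap A|\ge\rho+|Y\setminus N(v)|-o(n)\qquad(v\in A).
\end{equation}

A vertex of $A$ is \emph{attached} to a core if it has at least $\eps n$ neighbours in its set $X$, $J$ or $L$. For an apex core, let $W$ be the set of vertices of $A$ with at least $\eps n$ neighbours in $L$. A vertex of $A$ is \emph{bad} if it misses at least $\delta n$ vertices of $Y$, or if it lies in the set $W$ of the main core and misses at least $\delta n$ vertices of its set $L$. Let $S$ be the set of bad vertices. All other vertices are good.

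\medskip
{\bf Claim 1.} Different cores lie in different components of $G[A\setminus S]$, and no vertex is attached to two cores.

\medskip
\begin{proof}
Otherwise join two cores by a shortest path in $G[A\setminus S]$, or through the attached vertex. Continue inside the cores at both ends. This gives a liftable path on $(2+\Omega(1))t$ vertices.
\end{proof}

The \emph{block} of a clique core is the set of vertices attached to it. The block of an apex core is the union of $W$ and the component of $G[A\setminus S]$ containing the core; we write it as $W\cup C$ with $C\cap W=\emptyset$. By Claim 1 the blocks are disjoint.

\medskip
{\bf Claim 2.} Every bad vertex lies in a block and has at most $\delta n/10$ neighbours in $A$ outside that block.

\medskip
\begin{proof}
For $t=o(n)$ this follows from \eqref{inner} and Lemma~\ref{sublinear}(b). Let $t=\Omega(n)$. By \eqref{inner} and Claim 1, a bad vertex is attached to exactly one core, and has at most $2h\eps n+o(n)$ neighbours in $A$ outside it. If this is the apex core, then $\rho=t+o(n)$, so \eqref{inner} shows that the vertex lies in $W$.
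\end{proof}

{\bf Claim 3.} Let $X$ be a clique core. Take $o(n)$ disjoint paths of bounded length in $A$, with ends attached to $X$, each of which is a single vertex or avoids $S$. Then there is a liftable path consisting of these paths, placed far apart, and the rest of $X$. Any one of them may be placed first, and then its first vertex need not be attached. In particular, the block of $X$ has at most $a$ vertices.

\medskip
\begin{proof}
Join the paths greedily through $X$, and finish with a Hamilton path of what remains of $X$. The block has only $o(n)$ vertices outside $X$, so all of them can be included.
\end{proof}

{\bf Case 1.} \emph{There is an apex core.}

Let $W\cup C$ be the block of the main core $J\cup L$. Put $c=|W|$, $d=a-1-2c$ and $N=A\setminus(W\cup C)$.

If there are clique cores, then $\rho=t+o(n)$, so by \eqref{inner} every vertex of $A$ is attached to a core. Hence in all cases an edge of $G[A]$ leaving a block has a bad end. Every block other than the main one has at most $(a-1)/2=c+d/2$ edges per vertex, by Claim 3 or Lemma~\ref{apex}. So does the set of vertices of $A$ in no block, which are all good. Applying Lemma~\ref{apex} to the main core and using Claim 2, we get
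$$e(A)\le\binom c2+c|C|+7\eps nd+\Big(c+\frac d2\Big)|N|-\eb(W\cap S,L)+\frac{\delta n}{10}|S|.$$

Next fix $i$. The set $L$ and the sets $Y_l$ with $l\ne i$ form a frame. For this frame, $J$ and almost all of $Y_i$ form an apex core in $W\cup Y_i$, and all vertices of $(W\setminus S)\cup Y_i$ are good. Let $C_i$ be the set of vertices of $Y_i$ in the component of $G[(W\setminus S)\cup Y_i]$ containing $J$. Put $N_i=Y_i\setminus C_i$. Then $|N_i|=o(n)$, $G[N_i]$ is $P_s$-free, and $N_i$ has no neighbours in $C_i\cup(W\setminus S)$. By Lemma~\ref{apex},
$$e(Y_i)-\eb(W\setminus S,Y_i)\le7\eps nd+\Big(\frac d2+|S|\Big)|N_i|.$$

Every bad vertex contributes at least $\delta n$ to $\eb(W\cap S,L)+\eb(S,Y)$. Let $K$ be the complete $p$-partite graph with classes $A,Y_1,\dots,Y_{p-1}$. Adding the estimates gives
$$e(G)\le e(K)+\binom c2+c(|A|-c)+d\Big(\frac{|N|}2+8p\eps n\Big)-\frac{\delta n}2|S|.$$
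On the other hand,
$$\ex(|A|,P_s)\ge\binom c2+c(|A|-c)+d\Big(\frac{|A|-c}2-d\Big).$$
For $d\ge1$ this follows from Theorem~\ref{paths} and $\varphi\le a^2/8$. For $d=0$ it is witnessed by $K_c\otimes\overline K_{|A|-c}$. Comparing $G$ with an ideal graph on this partition, we obtain
$$0\le\sigma(G)\le-d\big(|C|/2-d-8p\eps n\big)-\delta n|S|/2.$$
So $d=0$ and $S=\emptyset$, and all the estimates are tight.

Thus $C$ and the $C_i$ are independent, and $W$ is a clique joined completely to them. All pairs between different sets among $A\setminus W,Y_1,\dots,Y_{p-1}$ are edges. By Theorem~\ref{paths}, each of $N,N_1,\dots,N_{p-1}$ spans a disjoint union of copies of $K_a$. If two of these were nonempty, we could take a path on $a$ vertices in one and an edge in the other. Then (O1), (O3) and \eqref{lengths} would give $P_k^p$. So at most one is nonempty, and $G$ is ideal.

\medskip
{\bf Case 2.} \emph{$t=\Omega(n)$ and all cores are clique cores.}

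Let $C_1,\dots,C_h$ be the blocks and let $N$ be the rest of $A$. Then $|N|=o(n)$ and $N\cap S=\emptyset$. Let $G_0$ be the ideal graph on our partition in which $A$ spans disjoint cliques on $C_1,\dots,C_h,N$. Call an edge of $G$ \emph{extra} if it lies in some $Y_i$, or joins $N$ to a vertex of a block that is not bad. Let $e^*$ be the number of extra edges. By Claims 1 and 2,
\begin{equation}\label{count}
\sigma(G)\le\sigma(G_0)+e^*-\eb(A\setminus S,Y)-\delta n|S|/2.
\end{equation}
If $e^*=0$, then $S=\emptyset$ and $G\subseteq G_0$, so $G=G_0$. Assume that $e^*>0$.

If $h\ge2$, then no $Y_i$ contains an edge, since (O1) would join long paths in two cores. Hence $N\ne\emptyset$ or $h=1$. In the first case \eqref{inner} gives $\rho\le h\eps n+o(n)$, so $\rho=o(n)$ by the choice of the constants. In the second case $|A|\le2t+o(n)$, so again $\rho=o(n)$. Thus all cores are full, and $d=\sum_i(a-|C_i|)$ satisfies $0\le d=o(n)$.

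Add $d$ new vertices to $G_0$ so that each clique $C_i$ has order $a$. The graph stays ideal. Each new vertex has at most $\mu-2t+o(n)$ non-neighbours, so it increases $\sigma$ by at least $t$. Hence $\sigma(G_0)\le-td$.

Suppose that $d\ge1$. By Claim 3, there are at most $d$ disjoint paths $vuv'$ of extra edges with $u\in N$ and $v,v'$ in the same block. If some $Y_i$ contains an edge, then $h=1$, and $\lambda(a-d)\ge k-r(d+1)$. So by Claim 3 and (O1), there are fewer than $r(d+1)$ disjoint edges inside the sets $Y_i$. Every vertex meets at most $(h+2)\eps n$ extra edges. After deleting maximal disjoint families of these two kinds, at most $h|N|$ extra edges remain. Hence $e^*=O(h\eps nd)<td$, contradicting \eqref{count}.

So $d=0$. An extra edge meeting $N$ would now start a liftable path on $a+1$ vertices, by Claim 3. Hence $h=1$, $|C_1|=a$, and all extra edges lie inside the sets $Y_i$. Their ends miss at most $2\eps n$ vertices of $A$. So in Claim 3 we can prescribe short segments of the core adjacent to them. By \eqref{lengths}, each of the following would give $P_k^p$.
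\begin{itemize}
\item Two extra edges with a common end: use (O2) and a path through $C_1$.
\item Two disjoint extra edges: use (O1) twice and (O3), with $u$ in the core and a path through $C_1-u$.
\item An extra edge whose ends have a common neighbour $u\in N$: use (O1), (O3) and a path through $C_1$.
\end{itemize}
So $e^*=1$ and $\eb(N,Y)\ge|N|$. Now \eqref{count} gives $\sigma(G)\le\sigma(G_0)+1-|N|$. In particular $\sigma(G)\le1$ and $|N|\le1$.

Since $|A|=a+o(n)$, \eqref{pin} forces $\mu=a$. A direct count then gives
$$-\sigma(G_0)=\sum_i\frac{(|Y_i|-a)(|Y_i|-a-1)}2\ge\sum_i(|Y_i|-s)=n-ps+1-|N|.$$
Hence $\sigma(G)\le ps-n$, and \eqref{goal} holds.

\medskip
{\bf Case 3.} \emph{$t=o(n)$ and every vertex has $o(n)$ neighbours in its own class.}

All vertices are typical, so each class spans a $P_s$-free graph. Rename the classes so that $A$ spans the most edges, and let $M$ be the number of non-edges between different classes. By \eqref{excess},
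\begin{equation}\label{last}
e(A)+\sum_ie(Y_i)\ge(1-o(1))tn/p+M.
\end{equation}

Call a vertex of $Y$ \emph{poor} if it misses at least $k$ vertices of $A$. There are at most $M/k$ poor vertices. A \emph{link} is an edge in some $Y_i$ with no poor end, or a path $y'yy''$ in some $Y_i$ whose ends are not poor. Take a maximal family of disjoint links, say $\ell$ of them. After deleting them, every edge in $Y_i$ has a poor end, and every poor vertex has at most one neighbour in its class that is not poor. Therefore
$$\sum_ie(Y_i)\le(t+1)M/k+\ell\cdot o(n)\le M/2+\ell\cdot o(n).$$

Suppose that $\ell\ge1$, and choose $\ell'=\min\{\ell,p\}$ of the links. By \eqref{last}, $G[A]$ has average degree at least $(2-o(1))t/\ell'$. For $\ell\ge p$ this follows from the choice of $A$, and for $\ell<p$ from the last estimate.

Delete from $G[A]$ the $O(k)$ vertices missed by ends of the chosen links. Let $F$ be the set of the $o(n)$ vertices of $A$ missed by their middle vertices, and delete the at most $t|F|$ edges inside $F$. We lose $o(tn)$ edges, and deleting any $O(t)$ further vertices also loses only $o(tn)$. So Theorem~\ref{paths} gives $\ell'+1$ disjoint paths, each on at least $(2-o(1))t/\ell'$ vertices. After trimming their ends to avoid $F$ and to adjust parities, we join them through the links by (O1) and (O2). This gives $P_k^p$, a contradiction.

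So $\ell=0$ and $\sum_ie(Y_i)\le M/2$. Comparing $G$ with an ideal graph on this partition gives $\sigma(G)\le-M/2$. Hence $M=0$, the sets $Y_i$ are independent, and $G$ is ideal. This proves \eqref{goal} and the theorem.\hfill\rule{3mm}{3mm}

\section{Conclusion}

Theorem~\ref{main} does not determine $\ex(n,P_k^p)$ for $k\le n<ps$. Its constant $k_0$ comes from the regularity lemma. We have also shown that the threshold $ps$ is exact only for $k\equiv p-1\pmod{p+1}$; for other residues the formula may start earlier.

Some information below the threshold follows from Corollary~\ref{asym} with $\mu=a$. For all $k\le n$,
$$\ex(n,P_k^p)\le\binom n2-\frac{2k(n-k)}{p+1}+o(n^2).$$
This is asymptotically tight when $n=(1+j/(p+1))k+o(k)$ for an integer $1\le j\le p-1$. To see this, join $j$ independent sets of size about $2k/(p+1)$ to each other and to a clique on $k-1-j\lceil k/(p+1)\rceil$ vertices. For $j\le p-2$ these graphs have more than $f(n)$ edges, so new constructions do appear in the remaining range.

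\medskip
{\bf Question.} What is $\ex(n,P_k^p)$ for $k\le n<ps$? Does Theorem~\ref{main} hold with $k_0$ polynomial in $p$?

\end{document}
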